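\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage,amsmath,amssymb,amsfonts,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\case}[1]{\smallskip\noindent\underline{#1:} }

\begin{document}

\title[Zeros of D'Arcais polynomials and commuting permutations]{The limiting distribution of zeros for D'Arcais polynomials and commuting permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\ell\ge 2$, we find the limiting distribution of the rescaled complex zeros of the polynomial that counts commuting $\ell$-tuples of permutations of $n$ objects by their number of orbits. For pairs, these are the D'Arcais polynomials, whose values are the Fourier coefficients of the powers of the Dedekind eta function. The limit is carried by analytic arcs, away from which we obtain precise asymptotics. The proportion of real zeros converges, and only $o(n)$ zeros are integers. For pairs, the real and the nonreal zeros both make up a positive proportion. The support then has infinitely many branches, separated by points indexed by the primes $p\equiv 1 \pmod 3$, at which the density is given by Dedekind sums. For all large $\ell$, in contrast, the number of nonreal zeros has the order of $\ln(\sigma(n)/n)$ up to an additive constant, and is therefore $O(\ln\ln\ln n)$.
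\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $A(\ell,n,k)$ count the $\ell$-tuples of pairwise commuting permutations of $\{1,\ldots,n\}$ that generate a group with $k$ orbits. This article is about the zeros of
\[
P_{\ell,n}(x):=\frac{1}{n!}\sum_{k=0}^{n}A(\ell,n,k)\,x^k\ .
\]
For $\ell=1$ the zeros are $0,-1,\ldots,1-n$, which explains the log-concavity of the Stirling numbers of the first kind. For $\ell=2$ one obtains the D'Arcais polynomials,
\[
\sum_{n\ge 0}P_{2,n}(x)z^n=\prod_{m\ge 1}(1-z^m)^{-x}\ .
\]
The shifts $P_{2,n}(x+1)$ are the Nekrasov-Okounkov polynomials, and Lehmer's conjecture says that $-24$ is never a zero of $P_{2,n}$.

Let $\mu_{\ell,n}$ be the probability measure that gives mass $1/n$ to each zero of $\xi\mapsto P_{\ell,n}(n\xi)$. Zeros are counted with multiplicity, and $\D$ denotes the open unit disc. The power series $L,E$ and the function $U$ in the next statement depend on $\ell$ and are defined in \S\ref{defsec}.

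\begin{theorem}\label{thm1}
Let $\ell\ge 2$. As $n\to\infty$, the measures $\mu_{\ell,n}$ converge weakly to the probability measure $\mu_\ell$ determined by
\[
\int\ln|\xi-\xi'|\ {\rm d}\mu_\ell(\xi')=U(\xi)-1\qquad(\xi\in\C)\ .
\]
This measure has no atoms. Its support $\Sigma_\ell$ is compact, contains $0$, and has the following properties.
\begin{enumerate}
\item[(a)] There are holomorphic functions $z=z(\xi)\in\D$ and $b=b(\xi)\ne0$ on $\C\setminus\Sigma_\ell$, satisfying $\xi E(z)=1$ and $b^{-2}=2\pi\xi zE'(z)$, such that, locally uniformly,
\[
P_{\ell,n}(n\xi)=n^{-1/2}\,z^{-n}e^{n\xi L(z)}\left(b+O(1/n)\right)\ .
\]
\item[(b)] Near each of its points $\xi_0\neq 0$, the set $\Sigma_\ell$ is a finite union of analytic arcs issuing from $\xi_0$. On these arcs
\[
{\rm d}\mu_\ell=\frac{1}{2\pi}\,|L(z_+)-L(z_-)|\ |{\rm d}\xi|\ ,
\]
where $z_\pm$ are the limits of $z(\xi)$ from the two sides.
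\item[(c)] The zero set of $\xi\mapsto P_{\ell,n}(n\xi)$ converges to $\Sigma_\ell$ in the Hausdorff metric.
\end{enumerate}
\end{theorem}

Weak convergence does not distinguish real zeros from zeros that merely approach the real axis. Our second result does.

\begin{theorem}\label{thm2}
For every $\ell\ge 2$, the number of real zeros of $P_{\ell,n}$ is $\kappa_\ell\, n+o(n)$, where $\kappa_\ell:=\mu_\ell(\R)>0$.
\end{theorem}

Its proof also gives a nonvanishing statement of Lehmer type, valid for almost all exponents.

\begin{corollary}\label{cor1}
For every $\ell\ge2$, the polynomial $P_{\ell,n}$ has $o(n)$ integer zeros. In particular, the coefficient of $z^n$ in $\prod_{m\ge1}(1-z^m)^r$ vanishes for only $o(n)$ integers $r$.
\end{corollary}

For pairs of permutations, the limit has an arithmetic structure. Given a prime $p\equiv1\pmod 3$, write $p=c^2-cd+d^2$ with $c>0$, and put
\[
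\xi_p:=-\frac{24\pi}{2\sqrt3\,p-\pi}\ .
\]

\begin{theorem}\label{thm3}
We have $0<\kappa_2<1$. More precisely, the following holds.
\begin{enumerate}
\item[(a)] Each $\xi_p$ has a complex neighborhood in which $\Sigma_2$ coincides with $\R$, and in which all zeros of $P_{2,n}(n\xi)$ are real and simple for large $n$. The density of $\mu_2$ at $\xi_p$ is
\[
\left|\,s(d,c)-\frac{(2d-c)(p+1)}{24\,cp}+\frac1{2\pi}\arctan\frac{2d-c}{\sqrt3\,c}\,\right|\ >\ 0\ ,
\]
where $s(d,c)$ is the Dedekind sum.
\item[(b)] If $p<p'$ are consecutive primes $\equiv1\pmod 3$ and $p$ is large enough, then an arc of $\Sigma_2$ lying in the upper half-plane ends at a point of $(\xi_p,\xi_{p'})$.
\end{enumerate}
\end{theorem}

For example, $\xi_7\approx-3.572$, and the density there is about $0.0412$. Long tuples behave quite differently. Let $I(n):=\sigma(n)/n=\sum_{d|n}1/d$ be the abundancy index, and let $\nu_\ell(n)$ be the number of nonreal zeros of $P_{\ell,n}$.

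\begin{theorem}\label{thm4}
There is an $\ell_0$ such that, for each $\ell\ge\ell_0$, some constant $C_\ell>0$ satisfies
\[
C_\ell^{-1}\ln I(n)-C_\ell\ \le\ \nu_\ell(n)\ \le\ C_\ell\ln I(n)+C_\ell\qquad(n\ge1)\ .
\]
Moreover $\Sigma_\ell=[1/E(-r_*),0]$, where $-r_*$ is the negative zero of $E'$ closest to the origin.
\end{theorem}

For these $\ell$, the number $\nu_\ell(n)$ is thus bounded along the primes and is always $O(\ln\ln\ln n)$. We do not make $\ell_0$ explicit, and we leave open whether $\ell_0=3$ works.

\subsection{The functions appearing in the theorems}\label{defsec}

For $\ell\ge0$, define $B_\ell(m)$ by
\[
\sum_{m\ge1}B_\ell(m)m^{-s}=\zeta(s)\zeta(s-1)\cdots\zeta(s-\ell+1)\ ,
\]
an empty product being $1$. Now let $\ell\ge2$. We drop the index $\ell$ from $P_{\ell,n},\mu_{\ell,n},\mu_\ell,\Sigma_\ell$, and put
\[
c_m:=m^{1-\ell}B_\ell(m)\ ,\qquad L(z):=\sum_{m\ge1}c_m m^{\ell-2}z^m\ ,\qquad E(z):=zL'(z)\ .
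\]
The formula of Bryan and Fulman~\cite{BF} (see also~\cite{ABDV}) reads
\begin{equation}\label{gf}
\sum_{n\ge0}P_n(x)z^n=e^{xL(z)}\qquad(z\in\D)\ .
\end{equation}
The number $c_m$ is the sum of $d_1^{-1}d_2^{-2}\cdots d_{\ell-1}^{1-\ell}$ over all tuples with $d_1\cdots d_{\ell-1}\mid m$. Since $\prod_{j\ge2}\zeta(j)<3$, we get the first of the following bounds. The other two are classical.
\begin{equation}\label{cbd}
I(m)\le c_m\le 3I(m)\ ,\qquad I(m)\ll\ln\ln(m+2)\ ,\qquad\sum_{m\le X}I(m)^j\ll_j X\ .
\end{equation}

For $\xi\in\C$, let
\[
\phi_\xi(z):=z\,e^{-\xi L(z)}\ .
\]
Let $R(\xi)$ be the largest $R$ for which there is a holomorphic map $\psi_\xi:\{|w|<R\}\to\D$ with $\psi_\xi(0)=0$ and $\phi_\xi(\psi_\xi(w))=w$. We set
\[
U(\xi):=-\ln R(\xi)\ ,\qquad \Omega_\xi:=\psi_\xi(\{|w|<R(\xi)\})\ .
\]
Since $\psi_\xi'(0)=1$, the Schwarz lemma gives $U\ge0$, with equality only at $\xi=0$.

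\subsection{Outline of the method}

By (\ref{gf}),
\begin{equation}\label{cauchy}
P_n(n\xi)=\frac1{2\pi i}\oint\phi_\xi(z)^{-n}\ \frac{{\rm d}z}{z}\ .
\end{equation}
The saddle points are the solutions of $\xi E(z)=1$. For $\xi>0$ the relevant one is positive. For other $\xi$, the difficulty is that the unit circle is a natural boundary for $L$. Saddle points can accumulate there, and it is not clear that an optimal contour exists at all.

We use the contour $\partial\Omega_\xi$. In \S\ref{bdysec} we show that $\ln\phi_\xi$ and $E$ have no finite limit along any path that approaches the unit circle. In \S\ref{saddlesec} we deduce that $\partial\Omega_\xi$ stays inside $\D$, so that only finitely many saddle points compete. The zeros accumulate where two of them tie, as shown in \S\ref{mainsec}. The boundary property of $E$ excludes accidental ties along the real axis, and this is what lets us count real zeros.

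The last two theorems come from locating the minima of $\re L$ on circles. For pairs (\S\ref{pairsec}), on suitable circles, these minima correspond to hexagonal lattices, and they jump as the radius varies. For large $\ell$ (\S\ref{longsec}) they move continuously.

\subsection{Related work}

Our starting point is the article~\cite{A2} by Abdesselam, which obtains asymptotics for $A(\ell,n,k)$ at typical values of $k$ from a positive saddle point. Its motivation is the conjecture that these numbers are log-concave in $k$, due to Heim and Neuhauser for pairs~\cite{HN21} and to Abdesselam in general~\cite{A1}. For pairs, Starr treated the large deviation range~\cite{St1} and found that the conjecture fails at $k=2$ when $I(n)$ is large~\cite{St2}; see also~\cite{CHS}. Log-concavity would follow from real-rootedness. For long tuples, Theorem~\ref{thm4} shows that the quantity singled out by Starr also governs how far real-rootedness fails.

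Amdeberhan~\cite{Am} conjectured that the Nekrasov-Okounkov polynomials have only real zeros. Heim and Neuhauser~\cite{HN19} found nonreal ones. They later proved a linear bound for the zeros of $P_{2,n}$, with a constant close to $9.7225$~\cite{HN24}, and showed that the zero of largest modulus is real and simple~\cite{HN26}. Charlton, Heim, Neuhauser, Stumpenhusen and Tr\"oger~\cite{CHNST} proved that $P_{2,n}$ has a zero with positive real part for a positive proportion of all $n$. They also plotted the nonreal zeros for $n\le1000$, and left open whether the curves seen in the plot reflect an asymptotic phenomenon. Theorems~\ref{thm1} and~\ref{thm3} show that the rescaled nonreal zeros do converge to curves, and that there are infinitely many of these. Theorem~\ref{thm1} also implies that the ratio of the two largest moduli of zeros tends to $1$, which settles the qualitative part of~\cite[Challenge 2]{HN26} for the D'Arcais polynomials. We know of no earlier proof that a positive proportion of the zeros are real, or nonreal. The vanishing of coefficients of a fixed power of $\eta$ is studied in~\cite{Serre,HNW}. Corollary~\ref{cor1} says nothing about any single exponent.

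That zeros gather where two exponential terms have equal modulus is a classical principle; see Sokal~\cite{Sokal}. Related analyses include those of Elbert~\cite{Elbert} for Stirling numbers of the second kind, Boyer and Goh~\cite{BG} for partition polynomials, and Cheon, Forg\'acs, Kim and Tran~\cite{CFKT} for some Sheffer sequences. When the zeros are known to be real, their distribution can be read off from coefficient asymptotics~\cite{JKM}. The link between large powers and inverse functions is Lagrange inversion~\cite{FS}. We use the theorems of Phragm\'en-Lindel\"of and Lindel\"of, and the two-constants theorem, as found in~\cite[Ch.~III]{Nev}. For $\eta$ and the Eisenstein series we refer to~\cite{Ap,Zag}.

\section{Boundary behavior of the series $L$ and $E$}\label{bdysec}

\subsection{Estimates near the cusps}

In this section $z=e^{2\pi i\tau}$, where $\tau$ lies in the upper half-plane $\HH$, and $y=\im\tau$. For $k\ge0$, put
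\[
M_k(\tau):=\sum_{m\ge1}m^{k-1}\sigma(m)z^m\ ,\qquad F_k(\tau):=\sum_{d\ge1}\beta_d\,d^kM_k(d\tau)\ ,\qquad\beta_d:=d^{1-\ell}B_{\ell-2}(d)\ .
\]
Comparing Dirichlet series shows that $L=F_{\ell-2}$ and $E=F_{\ell-1}$. We have $\beta_1=1$ and $0\le\beta_d\le3I(d)d^{-2}$. Hence $\sum\beta_d<\infty$ and $\sum_{d\le X}d\beta_d\ll\ln 2X$. Trivially, $M_k$ and $F_k$ are $O(y^{-k-1})$.

For a reduced fraction $\alpha=a/q$, including $\infty=1/0$, let $h_\alpha(\tau):=y/|q\tau-a|^2$. Let $h:=\max_\alpha h_\alpha$. Thus $h(\tau)$ is $y$ divided by the squared length of a shortest nonzero vector of $\Z\tau+\Z$, a lattice of covolume $y$. It follows that
\[
h\ge\sqrt3/2\ ,\qquad h_\alpha h_{\alpha'}\le1\quad(\alpha\ne\alpha')\ ,\qquad h(d\tau)\le d\,h(\tau)\ .
\]

\begin{lemma}\label{cusplem}
The following hold, with constants depending only on $k$ and $\ell$.
\begin{enumerate}
\item[(i)] For $k\ge0$ and $\alpha\in\mathbb Q$, the function $(-2\pi i(\tau-\alpha))^{k+1}F_k(\tau)$ has a positive limit as $\tau\to\alpha$ nontangentially.
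\item[(ii)] For $k\ge1$ and $y\le1$, we have $|F_k(\tau)|\ll y^{-k}h(\tau)\ln(2/y)$.
\item[(iii)] For $k\ge1$, $H\ge1$ and $\tau=a/q+i/(q^2H)$ with $a/q$ reduced, we have
\[
y^k\re F_k(\tau)\ge\frac{k!\,\zeta(2)}{(2\pi)^{k+1}}\,H-O\left(1+\frac{\ln(2/y)}{H}\right)\ .
\]
\end{enumerate}
\end{lemma}

\pf Let $\alpha=a/q$ be finite, put $t=-2\pi i(\tau-\alpha)$, and let $g\in{\rm SL}_2(\Z)$ send $\alpha$ to $\infty$. Then $\im g\tau=h_\alpha(\tau)$. Since $M_0=\pi i\tau/12-\ln\eta(\tau)$, the transformation law of $\eta$ gives
\[
M_0(\tau)=\frac{\zeta(2)}{q^2t}+\frac12\ln t-\frac t{24}+M_0(g\tau)+{\rm const}\ .
\]
Suppose that $h_\alpha(\tau)=h(\tau)$. Then $y\le1$, and $M_0\circ g$ is $O(1)$ on the disc of radius $y/2$ around $\tau$. By Cauchy's estimate, uniformly in $\alpha$,
\begin{equation}\label{Mk}
M_k(\tau)=\frac{k!\,\zeta(2)}{q^2t^{k+1}}+O(y^{-k})\qquad(k\ge1)\ .
\end{equation}
Applying the last two formulas to each $M_k(d\tau)$ and using dominated convergence proves (i).

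For $y\ge\sqrt3/2$ we have $M_k\ll y^{-k}$ directly from the series. Together with (\ref{Mk}), this gives $M_k\ll y^{-k}h(\tau)$ everywhere when $k\ge1$. The terms $d>1/y$ therefore contribute $O(y^{-k})$ to $F_k$, and each other term is $O(y^{-k}\beta_dh(d\tau))$. This proves (ii).

In (iii), we have $h_{d\alpha}(d\tau)=H\gcd(d,q)^2/d$. If this is at least $1$, it equals $h(d\tau)$, and (\ref{Mk}) shows that $d^kM_k(d\tau)$ is a positive number plus $O(y^{-k})$. We keep this positive number only for $d=1$. For all remaining $d$, the inequality $h_\alpha h_{\alpha'}\le 1$ gives $h(d\tau)\le d/H$, and we sum as in (ii).
\qed

\subsection{Absence of finite limits}

By a \emph{boundary path} we mean a continuous path $\gamma:[0,1)\to\HH$ along which $y\to0$.

\begin{proposition}\label{nolimit}
{\rm (a)} For $k\ge1$, the function $F_k$ is unbounded on every boundary path.

{\rm (b)} For $\xi\ne0$, the function $\xi L-2\pi i\tau$ has no finite limit along any boundary path.
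\end{proposition}

\pf (a) Suppose that $F_k$ is bounded on $\gamma$.

\case{1st case} We have $h>1$ on a tail of $\gamma$. The open sets $\{h_\alpha>1\}$ are disjoint, so this tail lies in one of them, with $\alpha$ finite, and tends to $\alpha$. In the variable $w=-1/(\tau-\alpha)$ this set is a half-plane. There $y\ge|w|^{-2}$, so $G:=(\tau-\alpha)^{k+1}F_k$ has polynomial growth. It tends to $0$ along $\gamma$, which we may take to be simple. By Lemma~\ref{cusplem}(i), it has a nonzero limit along the imaginary axis. The two curves are thus eventually disjoint, and $G$ is bounded between them by the Phragm\'en-Lindel\"of theorem. Lindel\"of's theorem then forces the two limits to agree, a contradiction.

\case{2nd case} The path contains points $\tau_0$ with $h(\tau_0)\le1$ and with $y_0=\im\tau_0$ arbitrarily small. The lattice $\Z\tau_0+\Z$ then has a basis of two vectors of length $\asymp\sqrt{y_0}$. Since the covolume is $y_0$, one of them, say $q\tau_0-a$, has imaginary part $\asymp\sqrt{y_0}$. Thus $a/q$ is reduced, $q\asymp y_0^{-1/2}$, and $|\tau_0-a/q|\ll y_0$. Put
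\[
G(w):=q^{-2k}F_k\left(\frac aq+\frac w{q^2}\right)\ ,\qquad H:=(\ln q)^{2/3}\ .
\]
Follow $\gamma$ from $\tau_0$ until it reaches hyperbolic distance $1$. In the variable $w$ this is an arc $\Gamma$ of diameter $\gg1$, inside a fixed compact subset of $\HH$, on which $|G|\ll q^{-2}$.

Let $\mathcal D=\{|w|<R_0,\ \im w>1/(2H)\}$, with $R_0$ a large constant. In this region $h\le\max(h_{a/q},1/h_{a/q})\ll H$. For large $q$, Lemma~\ref{cusplem} therefore gives
\[
|G|\ll H^{k+1}\ln q\quad\text{on }\mathcal D\ ,\qquad |G(i/H)|\ge1\ .
\]
The arc $\Gamma$ has capacity $\gg1$, and the Green function of $\mathcal D$ with pole $i/H$ is $\gg1/H$ on it. Its harmonic measure in $\mathcal D\setminus\Gamma$, seen from $i/H$, is thus $\gg1/H$. By the two-constants theorem there is a fixed $\delta>0$ with
\[
0\le\ln|G(i/H)|\le-\delta\,(\ln q)^{1/3}+O(\ln\ln q)\ .
\]
This is false for large $q$.

\smallskip
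(b) Suppose that there is a limit along $\gamma$. By Lemma~\ref{cusplem}(i), $|\re(\xi L)|\to\infty$ along some ray ending at $\tau=0$. By periodicity, a tail of $\gamma$ avoids all integer translates of this ray. Hence $\tau$, and therefore $L$, is bounded on $\gamma$. For $\ell\ge3$ this contradicts (a).

Let $\ell=2$. Take points $\tau_j$ going to the end of $\gamma$, and let $\Gamma_j$ be the subarc from $\tau_j$ to the first point at hyperbolic distance $1$. The oscillation of $\ln\eta$ on $\Gamma_j$ tends to $0$. Write $\tau_j=g_jw_j$, with $w_j$ in the standard fundamental domain and with $g_j\in{\rm SL}_2(\Z)$ having bottom row $(u_j,v_j)$. Then the oscillation of
\[
\ln\eta(w)+\tfrac12\ln(u_jw+v_j)
\]
on $g_j^{-1}\Gamma_j$ tends to $0$. The second term has bounded oscillation there, while that of the first is $\gg\im w_j$ when $\im w_j$ is large. So $(w_j)$ is bounded. Along a subsequence, the arcs converge to a continuum with more than one point, and $(u_j,v_j)/\|(u_j,v_j)\|$ converges to some $(u,v)$. Then $\eta(w)^2(uw+v)$ is constant on the continuum, hence on $\HH$. But this function has no zeros and tends to $0$ at $i\infty$.
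\qed

\begin{corollary}\label{lift}
Let $z(s)$, $0\le s<1$, be a path in $\D$. Suppose that $E(z(s))$ has a finite limit, or that $\phi_\xi(z(s))$ has a finite nonzero limit for some $\xi\ne0$. Then $z(s)$ has a limit in $\D$.
\end{corollary}

\pf The cluster set of the path is connected and meets $\D$ in a discrete set. It is therefore a single point of $\D$, or a subset of the unit circle. Proposition~\ref{nolimit} excludes the second possibility.
\qed

\begin{lemma}\label{rigid}
Let $z_1,z_2,z_3,z_4$ be germs, at the same point, of local inverses of $E:\D\to\C$. If $z_1z_2=z_3z_4$, then $z_1=z_3$ or $z_1=z_4$.
\end{lemma}

\pf Let $V$ be the countable set consisting of $0$ and the critical values of $E$. By Corollary~\ref{lift}, every local inverse of $E$ can be continued along every path in $\C\setminus V$, with values in $\D$. We may assume that the base point $w_0$ is not in $V$. Since $E^{-1}(V)$ is countable, some path from $z_1(w_0)$ to $0$ avoids it except at the endpoint. Continue the four germs along the image of this path. Then $z_1\to0$, so $z_3z_4\to0$. At some moment, $z_1$ and one of $z_3,z_4$ both lie in a neighborhood of $0$ on which $E$ is injective. These two germs agree at that moment, and hence from the start.
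\qed

\section{Saddle point analysis}\label{saddlesec}

\subsection{Dominant saddles}

The only zero of $\phi_\xi$ is a simple one at the origin. Rouch\'e's theorem therefore gives the following principle.
\begin{itemize}
\item[($*$)] If $|\phi_\xi|\ge R'$ on a Jordan curve in $\D$ surrounding $0$, then $\phi_\xi$ takes each value in $\{|w|<R'\}$ exactly once inside the curve. In particular, $R(\xi)\ge R'$.
\end{itemize}
Applied to the curves $\psi_\xi(\{|w|=R'\})$ and to nearby parameters, this shows that $R$ is lower semicontinuous. Montel's theorem shows that $R$ is upper semicontinuous, and that $\psi_\xi\to\psi_{\xi_0}$ locally uniformly as $\xi\to\xi_0$. In particular, $U$ is continuous on $\C$.

A \emph{dominant saddle} for $\xi\ne0$ is a solution $z\in\D$ of $\xi E(z)=1$ that lies on $\partial\Omega_\xi$. We call a saddle \emph{simple} if $E'(z)\ne0$.

\begin{lemma}\label{compact}
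Let $\xi_0\ne0$. Then $\partial\Omega_{\xi_0}$ is a piecewise analytic Jordan curve in $\D$ and contains a dominant saddle. Moreover, a fixed compact subset of $\D$ contains $\Omega_\xi$ for all $\xi$ near $\xi_0$.
\end{lemma}

\pf Write $R,\phi,\psi$ for the objects attached to $\xi_0$, and let $|w_1|=R$. By Corollary~\ref{lift}, $\psi$ has a radial limit $z_1\in\D$ at $w_1$. For a small disc $B$ centered at $w_1$, the component $W$ of $\phi^{-1}(B)$ containing $z_1$ is relatively compact in $\D$, and $\phi=w_1+v^m$ in a conformal coordinate $v$ on $W$. The connected set $B\cap\{|w|<R\}$ is mapped by $\psi$ into $W$, so $\psi$ is given there by a branch of $v=(w-w_1)^{1/m}$.

Thus $\psi$ extends continuously to the closed disc, and the extension is injective because $\phi\circ\psi$ is the identity. This proves the claim about the curve. If we had $m=1$ for every $w_1$, then $\psi$ would extend to a larger disc. Hence the curve contains a critical point of $\phi$, that is, a saddle.

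Cover the circle $|w|=R$ by finitely many of the concentric discs $\frac12B$ of half the radius. For $\xi$ near $\xi_0$, the set $\phi_\xi(\partial W)$ misses $\frac12B$. The connected set $\psi_\xi(\frac12B\cap\{|w|<R(\xi)\})$ meets $W$, and is therefore contained in $W$. The rest of $\{|w|<R(\xi)\}$ lies in a fixed compact subset of $\{|w|<R\}$, on which $\psi_\xi\to\psi$ uniformly.
\qed

\subsection{Local asymptotics}

To a holomorphic branch $z_j(\xi)$ of solutions of $\xi E(z)=1$ we attach
\[
f_j(\xi):=\xi L(z_j(\xi))-\ln z_j(\xi)\ .
\]
If $z_j(\xi)$ is dominant, then $\re f_j(\xi)=U(\xi)$. The saddle equation gives
\begin{equation}\label{legendre}
f_j'=L(z_j)\ ,\qquad f_j-\xi f_j'=-\ln z_j\ ,\qquad \xi f_j''=z_j'/z_j\ .
\end{equation}
\emph{Distinct branches have distinct functions $f_j'$.} Indeed, $f_j'=f_k'$ implies $z_k=\varsigma z_j$ for a constant $\varsigma$. Then $L(\varsigma z)=L(z)$ identically, and the coefficient of $z$ gives $\varsigma=1$.

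\begin{lemma}\label{local}
Suppose that all dominant saddles for $\xi_1\neq0$ are simple, and let $z_j(\xi)$, $j\in S$, be the branches through them. Uniformly for $\xi$ near $\xi_1$,
\[
P_n(n\xi)=n^{-1/2}\sum_{j\in S}e^{nf_j(\xi)}\left(b_j(\xi)+O(1/n)\right)\ ,\qquad b_j^{-2}=2\pi\xi z_jE'(z_j)\ ,
\]
where the $b_j$ and the error terms are holomorphic.
\end{lemma}

\pf Take the contour $\partial\Omega_{\xi_1}$ in (\ref{cauchy}). At a dominant saddle, $\Omega_{\xi_1}$ fills exactly one of the two opposite quadrants on which $|\phi_{\xi_1}|<R(\xi_1)$. The incoming and outgoing parts of the contour therefore border different valleys. Replace the contour near each saddle by the steepest descent arc joining these valleys, and push the rest slightly outward. On the new contour, $|\phi_{\xi_1}|>R(\xi_1)$ except at the saddles. For $\xi$ near $\xi_1$, the part away from the saddles is exponentially negligible. On each short arc, the saddle point method with a holomorphic parameter gives the stated term.
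\qed

\subsection{Saddles located on circles}

\begin{lemma}\label{circle}
Suppose that $z_0$ minimizes $\re L$ on the circle $|z|=r$, where $0<r<1$. Then $E(z_0)<0$, and $z_0$ is a dominant saddle for $\xi=1/E(z_0)$. Every dominant saddle for this $\xi$ minimizes $\re L$ on the same circle.
\end{lemma}

\pf At $z_0$, the tangential derivative of $\re L$ vanishes, and the radial derivative is negative by Hopf's lemma. Hence $E(z_0)<0$, and $|\phi_\xi|\ge R':=|\phi_\xi(z_0)|$ on the circle. By ($*$), $\phi_\xi$ maps
\[
W:=\{z:\ |z|<r,\ |\phi_\xi(z)|<R'\}
\]
conformally onto $\{|w|<R'\}$. Near the critical point $z_0$, the set $\{|\phi_\xi|<R'\}$ consists of at least two equally spaced sectors, so $z_0\in\partial W$. The inverse map therefore has an unbounded derivative. Hence $R(\xi)=R'$ and $\Omega_\xi=W$. A critical point on $\partial W$ with $|z|<r$ would contradict injectivity on $W$. All dominant saddles thus lie on the circle, at points where $|\phi_\xi|=R'$.
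\qed

\section{Completion of the proofs for general $\ell$}\label{mainsec}

\subsection{The limit law}

We prove Theorem~\ref{thm1}. Fix $\xi_0\neq0$. By Lemma~\ref{compact}, the dominant saddles for $\xi$ near $\xi_0$ are among finitely many branches $z_j(\xi)$, each holomorphic in a root of $\xi-\xi_0$. The differences $f_j-f_k$ are not constant. We can thus choose a disc $\Delta$ centered at $\xi_0$, not containing $0$, with the following properties in $\Delta^*=\Delta\setminus\{\xi_0\}$:
\begin{itemize}
\item the saddles $z_j$ are simple, and the values $f_j'$ are pairwise distinct;
\item the set $T$ where two of the $\re f_j$ agree consists of finitely many disjoint analytic arcs issuing from $\xi_0$, and each such equality holds on a whole arc or nowhere on it.
\end{itemize}
We call $\Delta$ a \emph{good disc}. On $\Delta^*\setminus T$ there is only one dominant saddle, and its branch is locally constant because $U$ is continuous. By Lemma~\ref{local},
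\begin{equation}\label{ae}
\frac1n\ln|P_n(n\xi)|\longrightarrow U(\xi)
\end{equation}
on this set, and hence for almost every $\xi\in\C$.

The supports of the $\mu_n$ are uniformly bounded. To see this, choose $K>1$ with $\sum_{m\ge2}B_\ell(m)K^{1-m}\le1/2$. From (\ref{gf}),
\[
jP_j(x)=x\sum_{m=1}^jB_\ell(m)P_{j-m}(x)\ .
\]
If $|x|\ge2Kn$, induction gives $|P_j(x)|\ge K|P_{j-1}(x)|$ for $1\le j\le n$, so $P_n(x)\ne0$.

The left side of (\ref{ae}) is the logarithmic potential of $\mu_n$ plus $n^{-1}\ln(n^n/n!)=1+o(1)$. Along any weakly convergent subsequence, the potentials converge in $L^1_{\rm loc}$. Every limit measure therefore has potential $U-1$ almost everywhere. This holds everywhere, since the potential is subharmonic and $U$ is continuous. Hence $\mu_n$ converges to $\mu=(2\pi)^{-1}\nabla^2U$, which has no atoms because $U$ is finite. Since $U$ has a strict minimum at $0$, we have $0\in\Sigma$.

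On the two sides of an arc of $T$ we have $U=\re f_j$ and $U=\re f_k$. If $j=k$, then $U$ is harmonic across the arc. Otherwise its normal derivative jumps by $|f_j'-f_k'|=|L(z_j)-L(z_k)|>0$. This proves (b), with $z(\xi)$ the dominant saddle.

Now let $\xi_1$ be as in Lemma~\ref{local}. That lemma, (\ref{ae}) and continuity give
\begin{equation}\label{max}
U=\max_{j\in S}\re f_j\qquad\text{near }\xi_1\ .
\end{equation}
If $U$ is harmonic near $\xi_1$, then each $U-\re f_j$ is harmonic, nonnegative, and zero at $\xi_1$, so it vanishes identically. Consequently
\begin{equation}\label{crit}
\xi_1\in\Sigma\quad\Longleftrightarrow\quad|S|\ge2\ .
\end{equation}

Let $\xi_0\notin\Sigma$, and take a good disc around it that misses $\Sigma$. By (\ref{max}) and (\ref{crit}), each $\xi\in\Delta^*$ has a single dominant saddle $z(\xi)$, which depends holomorphically on $\xi$. This function takes values in a compact subset of $\D$, so it extends to $\xi_0$. Differentiating $\xi E(z(\xi))=1$ shows that $E'(z(\xi_0))\ne0$. Lemma~\ref{local} gives the formula in (a) on a small circle around $\xi_0$, and the maximum principle extends it to the inside. This proves (a).

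Finally, (a) and the uniform bound on the zeros show that all zeros approach $\Sigma$. Weak convergence shows that every point of $\Sigma$ is approached. This proves (c).
\qed

\subsection{Real zeros}\label{realsec}

We prove Theorem~\ref{thm2}. Call a real $\xi_1\neq0$ \emph{regular} if it has exactly two dominant saddles $z_1$ and $z_2=\overline{z_1}$, these are simple, and $\im L(z_1)\ne0$.

We first show that all but countably many points of $\Sigma\cap\R$ are regular. Cover $\R\setminus\{0\}$ by countably many good discs. Discard their centers, and the points at which an arc of $T$ not contained in $\R$ meets $\R$. A remaining point $\xi_1\ne 0$ of $\Sigma\cap\R$ lies on a real arc of $T$. If $z_j$ and $z_k$ are dominant at $\xi_1$, then $\re f_j=\re f_k$ on a real interval. By (\ref{legendre}), $|z_j|=|z_k|$ on that interval. Writing $z^*(\xi):=\overline{z(\overline\xi)}$, we get the identity of germs
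\[
z_kz_k^*=z_jz_j^*\ .
\]
Lemma~\ref{rigid}, in the variable $1/\xi$, gives $z_k\in\{z_j,z_j^*\}$. By (\ref{crit}) there are exactly two dominant saddles. They are conjugate, and their values $f_j'$ differ, so $\xi_1$ is regular.

Near a regular point, choose $f_2=f_1^*$ and put
\[
\Theta:=\frac{f_1-f_2}{2i}\ ,\qquad\beta:=\frac1{2i}\ln(-b_1/b_2)\ .
\]
These functions are holomorphic and real on $\R$, and $\Theta'(\xi_1)=\im L(z_1)\ne0$. By Lemma~\ref{local}, the nearby zeros of $P_n(n\xi)$ are the solutions of
\begin{equation}\label{quant}
n\Theta(\xi)+\beta(\xi)+O(1/n)\in\pi\Z\ ,
\end{equation}
with a holomorphic error term. In a small disc and for large $n$, the solutions are simple, are at distance $\gg1/n$ from one another, and have imaginary part $O(n^{-2})$. Since the zeros are symmetric under conjugation, these solutions are real.

A compact set of regular points thus has an open neighborhood in which all zeros are eventually real. The lower limit of $\mu_n(\R)$ is therefore at least $\mu(\R)$. The upper limit is at most $\mu(\R)$ because $\R$ is closed.

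It remains to show that $\mu(\R)>0$. For $r$ near $1$, Lemma~\ref{cusplem}(i) gives $L(\pm r)>0$, whereas $\re L$ has mean zero on $|z|=r$. The minima on these circles are therefore nonreal. Each $\xi$ has finitely many dominant saddles, so Lemma~\ref{circle} yields uncountably many $\xi<0$ with at least two of them. By (\ref{crit}), $\Sigma\cap\R$ is uncountable, and hence contains a regular point. Near such a point, (\ref{max}) shows that $\Sigma$ coincides with $\R$ and that $\mu$ has density $|\im L(z_1)|/\pi>0$.
\qed

\subsection{Integer zeros}

We prove Corollary~\ref{cor1}. Near a regular point, (\ref{legendre}) gives $\xi\Theta''=(\arg z_1)'$ on $\R$. If this vanished identically, then $z_2=\varsigma z_1$ for a constant $\varsigma\ne1$. This would give $E(\varsigma z)=E(z)$, which is impossible. So $\Theta''$ has isolated zeros.

Given $\epsilon>0$, we can therefore find finitely many compact intervals on which (\ref{quant}) applies and $\Theta''\ne0$, and whose interiors carry all but $\epsilon$ of $\mu(\R)$. At most $\epsilon n+o(n)$ real zeros lie outside them. When $m/n$ is in one of these intervals, the function
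\[
G_n(m):=\pi^{-1}\left(n\Theta(m/n)+\beta(m/n)\right)
\]
satisfies $|G_n''|\asymp1/n$. Van der Corput's second derivative test~\cite[Thm.~5.9]{Tit} gives $\sum_m e^{2\pi ijG_n(m)}\ll_j\sqrt n$ for each integer $j\neq0$. The values $G_n(m)$ thus become equidistributed modulo $1$. By (\ref{quant}), an integer zero $m$ requires $G_n(m)$ to be within $O(1/n)$ of an integer. This happens for only $o(n)$ values of $m$.
\qed

\section{The case of pairs of permutations}\label{pairsec}

We prove Theorem~\ref{thm3}. With $\mathsf E_2,\mathsf E_4$ the normalized Eisenstein series, we have
\[
L=\frac{\pi i\tau}{12}-\ln\eta(\tau)\ ,\qquad E=\frac{1-\mathsf E_2(\tau)}{24}\ .
\]
Let $\omega=e^{2\pi i/3}$. We use the following known fact~\cite{OPS,SS}: \emph{the ${\rm SL}_2(\Z)$-invariant function $y^{1/4}|\eta(\tau)|$ attains its maximum exactly on the orbit of $\omega$.}

\case{Part (a)} If $g\in{\rm SL}_2(\Z)$ has bottom row $(c,d)$, then $\im g\omega=\sqrt3/(2|c\omega+d|^2)$. The ring $\Z[\omega]$ has twelve elements of norm $p$, and the stabilizer of $\omega$ acts on them through the six units. The line $y=\sqrt3/(2p)$ therefore contains exactly two points of the orbit modulo $1$. These are the only minima of $\re L$ on the corresponding circle.

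On the orbit of $\omega$ we have $\mathsf E_2=3/(\pi y)$ and $\mathsf E_4=0$. At our two points, $\mathsf E_2=2\sqrt3p/\pi$, that is, $1/E=\xi_p$. By Lemma~\ref{circle}, they are the dominant saddles for $\xi_p$. They are simple, because Ramanujan's identity $\mathsf E_2'=\frac{\pi i}6(\mathsf E_2^2-\mathsf E_4)$ gives
\begin{equation}\label{ram}
|\mathsf E_2'(g\omega)|=2p^2/\pi\ .
\end{equation}

Let $a$ be the upper left entry of $g$. Dedekind's formula for $c>0$ is
\[
\ln\eta(g\omega)=\ln\eta(\omega)+\pi i\left(\frac{a+d}{12c}-s(d,c)\right)+\frac12\ln\frac{c\omega+d}{i}\ .
\]
We have $\im\ln\eta(\omega)=-\pi/24$ and $\re g\omega=a/c-(2d-c)/(2cp)$. Substituting gives
\[
\frac1\pi\im L(g\omega)=s(d,c)-\frac{(2d-c)(p+1)}{24\,cp}+\frac1{2\pi}\arctan\frac{2d-c}{\sqrt3\,c}\ .
\]
The arctangent equals $\pi/2-\arg(c\omega+d)$. It is not a rational multiple of $\pi$, because $c\omega+d$ and its conjugate are nonassociated primes of $\Z[\omega]$. The other two terms are rational, so $\im L(g\omega)\ne0$. In particular, the two saddles are nonreal and conjugate. Thus $\xi_p$ is regular, and (a) follows from \S\ref{realsec}.

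\case{Part (b)} Put $(u,v)=(c,d)/\sqrt p$, so that $u^2-uv+v^2=1$. The function
\[
G(w):=\frac{\mathsf E_2(gw)}p=(uw+v)^2\,\mathsf E_2(w)+\frac{6u}{\pi i}(uw+v)
\]
is bounded near $\omega$, uniformly in $p$. Moreover $G(\omega)=2\sqrt3/\pi$, and $|G'(\omega)|=2/\pi$ by (\ref{ram}). Hence $G$ has a holomorphic inverse on a disc around $2\sqrt3/\pi$ whose radius is independent of $p$, with values within hyperbolic distance $1/2$ of $\omega$.

The saddle equation reads $G(w)=(1-24/\xi)/p$. As $\xi$ runs through $[\xi_p,\xi_{p'}]$, the right side goes from $2\sqrt3/\pi$ to $(p'/p)\,2\sqrt3/\pi$. The prime number theorem for progressions gives $p'/p\to1$. For large $p$, the two branches that are dominant at $\xi_p$ therefore extend holomorphically along this segment. Distinct points of the orbit of $\omega$ are at distance at least $\ln3$. So neither branch is in that orbit at $\xi_{p'}$, and neither is dominant there.

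Suppose that no arc of $\Sigma$ in the upper half-plane ends on the segment. By Theorem~\ref{thm1}(b), a rectangle $[\xi_p,\xi_{p'}]+i(0,\epsilon)$ then misses $\Sigma$, and the function $z(\xi)$ is holomorphic on it. By (\ref{max}), near $\xi_p$ it is one of our two branches, and it remains so throughout. But near $\xi_{p'}$ it is a branch that is dominant at $\xi_{p'}$, a contradiction. An arc as claimed thus exists, and by (a) it ends at an interior point of the segment. Since $\Sigma\not\subset\R$, we get $\kappa_2<1$.
\qed

\section{The case of long tuples}\label{longsec}

\subsection{Uniqueness of the minimum}

\begin{proposition}\label{unique}
For all large $\ell$, the function $E'$ has a negative zero $-r_*$ closest to the origin, and $E''(-r_*)\neq0$. For $r_*\le r<1$, the function $\theta\mapsto\re L(re^{i\theta})$ has a unique minimizer $\theta(r)$ in $[0,\pi]$. We have $\theta(r_*)=\pi$. For $r>r_*$, the minimizer lies in $(0,\pi)$ and the second derivative there is positive.
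\end{proposition}

\pf Put $k=\ell-2$ and $r=e^{-k/M}$. Then
\[
\re L(re^{i\theta})=\sum_{m\ge1}a_m\cos m\theta\ ,\qquad a_m:=c_m\,e^{k(\ln m-m/M)}\ .
\]
Recall that the bounds (\ref{cbd}) are uniform in $\ell$.

Suppose first that $M\le2$. For $m\ge3$ we have $a_m/a_2\le c_m(\frac m2e^{1-m/2})^k$, so $\sum_{m\ge3}m^4a_m=o(a_2)$ uniformly as $\ell\to\infty$. The Chebyshev polynomials satisfy $|T_m''|\le m^4$ on $[-1,1]$. As a function of $\cos\theta$, our sum therefore has a positive second derivative. Its derivative is positive at $1$, and equals $rE'(-r)$ at $-1$. The same bound gives $E''(-r)>0$. Finally $E'(0)=1$, while $E'(-r)<0$ at $M=2$, because there $a_1/a_2\le(e^{1/2}/2)^k$. This proves all claims in this range.

For $M\ge2$, let $X,X'$ be independent, with law $p_m$ proportional to $a_m$. Put
\[
Y=X-X'\ ,\qquad\overline m=\EE X\ ,\qquad\chi(\theta)=\EE e^{i\theta X}\ .
\]
We must minimize $\re\chi$. We have
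\[
\re\chi(\pi/\overline m)=-\EE\cos\frac{\pi(X-\overline m)}{\overline m}\le-1+\frac{\pi^2\,\EE Y^2}{4\overline m^2}\ .
\]
Hence every minimizer $\theta$ satisfies
\begin{equation}\label{minineq}
\EE(1-\cos\theta Y)=1-|\chi(\theta)|^2\le\frac{\pi^2\,\EE Y^2}{2\overline m^2}\ .
\end{equation}
If the proposition fails, it fails along a sequence with $\ell\to\infty$ on which $M$ converges in $[2,\infty]$. We pass to further subsequences freely.

\case{1st case} $M$ stays bounded. We may assume that the integer $m_0$ maximizing $\ln m-m/M$ is fixed. Strict concavity of this function gives
\[
p_{m_0}\gg1\ ,\qquad\min(p_{m_0-1},p_{m_0+1})\to0\ ,\qquad\sum_{|m-m_0|\ge2}m^2p_m=o(p_{m_0-1}+p_{m_0+1})\ .
\]
Thus $\EE Y^2\sim\mathbb P(|Y|=1)$. Using $1-\cos\theta\ge2\theta^2/\pi^2$ in (\ref{minineq}), we get $\theta\overline m\le\pi^2/2+o(1)<5$. Also $p_1\to0$. We may therefore assume that $\chi$ converges in $C^2$ to
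\[
\chi_\infty(\theta)=\varrho\,e^{ij\theta}+(1-\varrho)e^{i(j+1)\theta}\ ,\qquad j\ge2\ ,\quad0<\varrho\le1\ .
\]
If $\varrho=1$, then $\re\chi_\infty$ has a unique minimizer on $[0,5/j]$, with positive second derivative. If $\varrho<1$, the same is true on all of $[0,\pi]$. Indeed, $\re\chi_\infty$ decreases on $[0,\pi/(j+1)]$, and has a positive second derivative on $[\pi/(j+1),\pi/j]$. The latter interval contains a point where $\chi_\infty$ is real and negative. No larger $\theta$ can be a minimizer, because $|\chi_\infty|$ is strictly decreasing. By $C^2$ convergence, the proposition holds far along the sequence, a contradiction.

\case{2nd case} $M\to\infty$. Put $N=\min(M,\sqrt k)$, which tends to infinity. Let $X_0$ have the log-concave law $q_m$ proportional to $m^ke^{-km/M}$. Its mode is $m_0=M+O(1)$. The integers with $q_m\ge q_{m_0}/2$ form an interval, whose number of elements is
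\[
J\asymp1+M/\sqrt k\asymp M/N\ .
\]
Log-concavity gives $q_{m_0}\asymp1/J$ and $q_m\ll J^{-1}2^{-|m-m_0|/J}$. By (\ref{cbd}), $\EE\,c_{X_0}^j\ll_jM/J\ll N$ for every $j$. H\"older's inequality then gives $\EE\,c_{X_0}^2\ll_\epsilon N^\epsilon$ for every $\epsilon>0$. Since $p_m=c_mq_m/\EE\,c_{X_0}$, we obtain
\[
N^{-\epsilon}q_m\ll_\epsilon p_m\le c_mq_m\ .
\]
Put $v=J^2$ if $J\ge2$, and $v=q_{m_0-1}+q_{m_0+1}$ if $J=1$. We claim that, for $j=1,2$ and $0\le\theta\le\pi$,
\begin{equation}\label{moments}
\EE(X-m_0)^{2j}\ll_\epsilon N^\epsilon vJ^{2j-2}\ ,\qquad\EE(1-\cos\theta Y)\gg_\epsilon N^{-\epsilon}\min(1,v\theta^2)\ .
\end{equation}
For $J\ge2$, the first bound is the Cauchy-Schwarz inequality. The second follows by restricting $X,X'$ to the interval above, because
\[
\sum_{1\le m,m'\le J}\left(1-\cos(m-m')\theta\right)\gg J^2\min(1,J^2\theta^2)\ .
\]
For $J=1$, we have $N\asymp M$, and $q_m\ll v2^{-|m-m_0|}$ when $m\ne m_0$. The first bound then follows from $c_m\ll_\epsilon m^\epsilon$, and the second from the event $|Y|=1$.

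Letting $\theta\to0$ in (\ref{moments}) gives $\EE Y^2\gg N^{-\epsilon}v$. Since $v\le J^2\ll M^2/N^2$, we also see that $X/M\to1$ in $L^2$. For a minimizer, (\ref{minineq}) and (\ref{moments}) give
\[
\min(1,v\theta^2)\ll N^{2\epsilon}v/M^2=o(1)\ ,
\]
so $\theta\ll N^\epsilon/M$. Therefore $\theta^2\,\EE Y^4/\EE Y^2\ll N^{4\epsilon-2}\to0$. Using $1-\cos u\ge u^2/2-u^4/24$ in (\ref{minineq}) now gives $\theta\overline m\le\pi+o(1)$. Finally, $\re\chi(u/\overline m)\to\cos u$ in $C^2([0,5])$. So the minimizer is eventually unique and nondegenerate, again a contradiction.
\qed

\subsection{Uniform asymptotics along the curve of minima}

Fix an $\ell\geq 3$ for which Proposition~\ref{unique} holds. Constants may now depend on $\ell$. For $r=e^{-t}\in[r_*,1)$, put
\[
z=re^{i\theta(r)}\ ,\qquad\xi=1/E(z)<0\ ,\qquad\Theta=\xi\im L(z)-\theta(r)\ .
\]
These are continuous functions of $r$, analytic for $r>r_*$, and $\Theta(r_*)=-\pi$. For $r>r_*$, positivity of the second derivative means that $\re(\xi zE'(z))>0$. In particular $E'(z)\ne0$, so $\xi$ is strictly monotone in $r$. The principal value $b=(2\pi\xi zE'(z))^{-1/2}$ satisfies $|\arg b|<\pi/4$. Define the real number $\mathcal E$ by
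\begin{equation}\label{cosine}
P_n(n\xi)=2|b|\,n^{-1/2}e^{nU(\xi)}\left(\cos(n\Theta+\arg b)+\mathcal E\right)\ .
\end{equation}

\begin{lemma}\label{uniform}
As $t\to0$, we have $\xi\sim-C_1t^\ell$ and $\Theta\sim-C_2t$, with $C_1,C_2>0$. There is a constant $A$ such that, for large $n$, we have $|\mathcal E|\le1/2$ whenever
\[
n|\Theta+\pi|\ge A\qquad\text{and}\qquad nt\ge A(1+\ln c_n)\ .
\]
\end{lemma}

\pf For $r$ in a compact subset of $(r_*,1)$, Laplace's method on the circle of radius $r$ gives $\mathcal E=O(1/n)$. It remains to treat the two ends.

\case{The end $r\to r_*$} By Lemma~\ref{circle}, the only dominant saddle at $r_*$ is $-r_*$. It is a double root of $\xi E=1$. Deform the contour as in Lemma~\ref{local}, through the two valleys adjacent to $\Omega_\xi$. For $r$ near $r_*$, only a neighborhood of $-r_*$ matters. It contains two coalescing saddles $z,\overline z$, whose critical values differ by $2i(\Theta+\pi)$. The theorem of Chester, Friedman and Ursell~\cite{CFU} (see also~\cite[\S VII.4]{Wong}) gives, uniformly,
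\[
(-1)^ne^{-nU(\xi)}P_n(n\xi)=\frac{A_0+O(1/n)}{n^{1/3}}\,{\rm Ai}(-Z)+\frac{A_1+O(1/n)}{n^{2/3}}\,{\rm Ai}'(-Z)\ .
\]
Here $\frac23Z^{3/2}=n|\Theta+\pi|$, and $A_0,A_1$ are continuous functions of $r$ with $A_0(r_*)\ne0$. Insert the asymptotics of ${\rm Ai}$ and ${\rm Ai}'$ on the negative axis. The leading terms are those of (\ref{cosine}), as one sees by fixing $r$. We obtain $\mathcal E=O(1/(n|\Theta+\pi|))$.

\case{The end $t\to0$} We have
\[
L(z)=\sum_{d\ge1}\frac{B_{\ell-1}(d)}d\sum_{m\ge1}m^{\ell-2}z^{dm}\ .
\]
For bounded $w$ with $\re w>0$ and $|\im w|\le\pi$, the sum $\sum_m m^{\ell-2}e^{-mw}$ equals $(\ell-2)!\,w^{1-\ell}+O(1)$. Let $\Phi(u)=\re(1-iu)^{1-\ell}$, and let $\|\cdot\|$ denote the distance to $2\pi\Z$. Dominated convergence in $d$ gives, uniformly in $\theta$,
\[
t^{\ell-1}\re L(e^{-t+i\theta})=(\ell-2)!\sum_{d\ge1}\frac{B_{\ell-1}(d)}{d^\ell}\ \Phi\left(\frac{\|d\theta\|}{dt}\right)+o(1)\ .
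\]
On $[0,\infty)$, the critical points of $\Phi$ are the numbers $\tan(j\pi/\ell)$ with $0\le j<\ell/2$. The critical values are $(-1)^j\cos^\ell(j\pi/\ell)$, and $\Phi$ vanishes at infinity. Thus $u_0=\tan(\pi/\ell)$ is its unique minimizer, with $\Phi(u_0)<0<\Phi''(u_0)$.

At $\theta=u_0t$, each term of the sum takes its minimum value once $t$ is small. If $\theta\in[0,\pi]$ and $|\theta/t-u_0|\ge\delta$, the term $d=1$ exceeds its minimum by a positive constant. Hence $\theta(r)/t\to u_0$. Lemma~\ref{cusplem}(i) then gives $\xi\sim-C_1t^\ell$ and $\xi L(z)\sim t(1-iu_0)/(\ell-1)$. Thus $\Theta\sim-\ell u_0t/(\ell-1)$.

Put $x=n\xi$ and $\lambda=nt\ge1$. Separating the linear term, we write, for $n\ge1$,
\begin{equation}\label{split}
P_n(x)=c_nn^{\ell-2}x+\frac{e^\lambda}{2\pi}\int_{-\pi}^{\pi}\left(e^{xL}-1-xL\right)e^{-in\theta}\,{\rm d}\theta\ ,
\end{equation}
where $L=L(e^{-t+i\theta})$. By (\ref{cbd}) and Parseval's identity,
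\begin{equation}\label{parseval}
|xL|\ll\lambda\ ,\qquad\int_{-\pi}^\pi|xL|^2\,{\rm d}\theta\ll\lambda^2t\ .
\end{equation}
Let $V=x\re L(z)$, so that $V\asymp\lambda$ and $nU(\xi)=\lambda+V$. Fix a small $\delta>0$, and consider the two major arcs $\left||\theta|/t-u_0\right|\le\delta$. In the variable $u=\theta/t$, the phase $(xL-in\theta)/\lambda$ converges in complex neighborhoods of $\pm u_0$, by Lemma~\ref{cusplem}(i). The second derivative of the limit has negative real part there. Laplace's method therefore applies uniformly for small $t$. The term $e^{xL}$ on these arcs gives the main term of (\ref{cosine}), whose amplitude is $\asymp t\lambda^{-1/2}e^{\lambda+V}$, and contributes $O(1/\lambda)$ to $\mathcal E$. The terms $1+xL$ on these arcs contribute $O(t\lambda e^\lambda)$ to (\ref{split}).

On the minor arcs, $\re(xL)\le V-\delta'\lambda$ for some $\delta'>0$, which we take small enough that $V\ge\delta'\lambda$. There we use (\ref{parseval}) and
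\begin{equation}\label{taylor}
|e^w-1-w|\le|w|^2e^{\max(0,\re w)}\ .
\end{equation}
The contribution is $O(t\lambda^2e^{\lambda+V-\delta'\lambda})$. Finally, the linear term is $O(t\lambda^{\ell-1}c_n)$. Altogether,
\[
\mathcal E\ll\lambda^{-1}+c_n\lambda^{\ell}e^{-\delta'\lambda}\ ,
\]
which is at most $1/2$ when $\lambda\ge A(1+\ln c_n)$ and $A$ is large.
\qed

\subsection{Counting the nonreal zeros}

We prove Theorem~\ref{thm4}. Put $\Lambda=1+\ln c_n$, which is $\ln I(n)+O(1)$ and is $o(n)$. We may assume that $n$ is large.

\case{Upper bound} Let $\widehat r$ be the radius with $nt=A\Lambda$. For each integer $j$ with
\[
-n+A\le j\le n\Theta(\widehat r)/\pi\ ,
\]
let $r_j$ be the first radius at which $n\Theta=j\pi$. These radii increase with $j$, and there are $n-O(\Lambda)$ of them. By Lemma~\ref{uniform} and the bound $|\arg b|<\pi/4$, the sign of $P_n(n\xi(r_j))$ is $(-1)^j$. Since $\xi$ is monotone, $P_n(n\xi)$ has $n-O(\Lambda)$ distinct zeros in $(1/E(-r_*),0)$. This proves the upper bound, and shows that $\Sigma\subset[1/E(-r_*),0]$. The reverse inclusion follows from Lemma~\ref{circle} and (\ref{crit}).

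\case{Lower bound} We may assume that $\Lambda$ is large. Formulas (\ref{split}) and (\ref{parseval}) also hold for all complex $x$ with $|x|=nt^\ell$. With (\ref{taylor}), they give
\[
|P_n(x)-c_nn^{\ell-2}x|\ll te^{C_3\lambda}\ ,\qquad\text{whereas}\qquad|c_nn^{\ell-2}x|=t\lambda^{\ell-1}c_n\ .
\]
Choose $\lambda=\Lambda/(2C_3)$, and let $x_0$ be the corresponding value of $nt^\ell$. By the maximum principle,
\[
\frac{P_n(x)}{c_nn^{\ell-2}x}=\prod_{j=1}^{n-1}\left(1-s_j\frac{x}{x_0}\right)=1+O(e^{-\Lambda/2})\qquad(|x|\le x_0)\ ,
\]
where the $x_0/s_j$ are the nonzero zeros of $P_n$. Hence $|s_j|<1$. Cauchy's estimate for the logarithm gives $\sum_js_j^m\ll me^{-\Lambda/2}$ for all $m\ge1$.

Let $\nu=\nu_\ell(n)$, and let $Q$ be the real monic polynomial of degree $\nu$ whose roots are the nonreal $s_j$. The absolute values of the coefficients of $Q^2$ sum to at most $4^\nu$. Therefore
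\begin{equation}\label{squares}
\sum_js_j^2\,Q(s_j)^2\ll(\nu+1)4^\nu e^{-\Lambda/2}\ ,
\end{equation}
and every term on the left is nonnegative.

Now apply Lemma~\ref{uniform} in the range $A\Lambda\le nt\le2A\Lambda$. There $x=n\xi$ satisfies $|x|\asymp x_0$, the phase $n\Theta$ varies by $\gg\Lambda$, and
\[
\left|\frac{{\rm d}(n\Theta)}{{\rm d}x}\right|=|\im L(z)|\ll t^{1-\ell}\asymp\Lambda/x_0\ .
\]
Keeping every other sign change, we find $\gg\Lambda$ real numbers $s_j$ with $|s_j|\asymp1$ and with gaps $\gg1/\Lambda$. If there are fewer than $\nu+1$ of them, then $\nu\gg\Lambda$ and we are done. Otherwise, select $\nu+1$ of them, $s'_0<\cdots<s'_\nu$, with gaps at least $\delta/(\nu+1)$ for a constant $\delta>0$. Since $Q$ is monic, Lagrange interpolation gives
\[
1=\sum_{i=0}^{\nu}\frac{Q(s'_i)}{\prod_{j\ne i}(s'_i-s'_j)}\le\frac{(2(\nu+1)/\delta)^\nu}{\nu!}\max_i|Q(s'_i)|\le C_4^\nu\max_i|Q(s'_i)|\ .
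\]
The left side of (\ref{squares}) is thus $\gg C_4^{-2\nu}$. This forces $\nu\gg\Lambda$, and Theorem~\ref{thm4} follows.
\qed

\end{document}
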